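\documentclass[prl,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\kk}{{\bf k}}
\newcommand{\rr}{{\bf r}}
\newcommand{\nn}{{\bf n}}
\newcommand{\CC}{{\bf C}}
\newcommand{\bt}{{\bm\theta}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Detecting d-wave order of ultracold Fermions at the quantum limit by lattice modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that pulsing the two standing waves of a square optical lattice converts a d-wave pair condensate into a condensate of doubly occupied sites, visible as a peak in molecular time of flight. Three families of pulses determine the d-wave pair structure factor, and the relative sign of the $x$ and $y$ bonds, through an identity valid for every many-body state. The Hubbard interaction may stay on, at the cost of an error that we bound uniformly in the system size. For BCS states on $N$ sites, one run resolves the order parameter to $O(N^{-1/2})$, which is optimal. To match this at the onset of order, every scheme that counts atoms after interaction-free evolution needs at least of order $N$ runs. The same pulses measure d-density wave order.
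\end{abstract}

\maketitle

Optical lattice simulators of the repulsive Hubbard model are approaching the temperatures at which d-wave pairing may appear~\cite{Xu}. To recognize the superfluid, one must show that the pairs are coherent across the sample and that their wavefunction changes sign between the lattice axes. In the cuprates the sign change was established by Josephson interferometry~\cite{Wollman}. A cold atom counterpart must work without a trusted theory of the state. It must also be economical, since the long-distance pair correlator may be as small as $10^{-4}$~\cite{Weitenberg}.

Pekker, Sensarma and Demler~\cite{Pekker} proposed to modulate the lattice intensity and read the pairing symmetry from peaks and dips in a density correlation function. Their pump is simple. However, their signal is derived for a BCS wavefunction in a prescribed pairing field, and it gives a sign pattern rather than the value of the order parameter.

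Other proposals follow three routes. The first removes the interaction, manipulates the free atoms and counts them. It includes noise correlations~\cite{Altman}, atom interferometry~\cite{Carusotto,Gritsev,Kitagawa}, randomized measurements~\cite{Random} and the recent many-body phase microscope~\cite{Weitenberg}. The second simulates the attractive model instead, where pair correlations become spin correlations~\cite{Schlomer,Mark}. This is efficient, but the mapping fails in the presence of diagonal hopping~\cite{Weitenberg}. The third projects pairs onto molecules, as is done for s-wave superfluids~\cite{Projection}. Closest to our work, Pedersen {\it et al.}~\cite{Pedersen} suggested that d-wave order could be seen in a single shot as a zero-momentum molecular peak, by alternating spin-dependent superlattice transport with association pulses.

In this Letter we combine an intensity modulation pump with the molecular probe. No superlattice, spin-dependent potential or change of scattering length is needed during the pump. We prove two things: (1)~the molecular peak determines the magnitude and the sign structure of nearest-neighbor pair order in an arbitrary state; (2)~the measurement reaches the quantum limit up to a constant, and outperforms every scheme of the first kind by a factor that can grow linearly with the number of sites. We treat the superfluid first and then the d-density wave.

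{\it d-wave Superfluid\/} --- Consider a rectangle of $N$ lattice sites, with sides of length at least three and with hard walls or periodic boundaries. The state $\rho$ is arbitrary. In particular, it may be thermal or inhomogeneous, and may have been prepared with diagonal hopping. For $a=x,y$, let $C_a$ be the $N\times N$ matrix with entries $1/2$ on the bonds along $a$ and zero elsewhere. These two matrices commute, and for periodic boundaries $C_a=\cos k_a$. To a matrix $u$ we assign the pair operator
\begin{equation}
B[u]=\frac{1}{\sqrt N}\sum_{\rr,\rr'}u_{\rr\rr'}\,
c_{\rr\downarrow}c_{\rr'\uparrow}.
\end{equation}
Thus $D=B[1]$ removes a doubly occupied site (doublon) of zero momentum. With $\gamma=C_x-C_y$, long-range d-wave order means that
\begin{equation}
S_d=\av{B[\gamma]^\dagger B[\gamma]}
\end{equation}
is of order $N$. If $\lambda$ is the largest eigenvalue of the $\uparrow\downarrow$ pair density matrix~\cite{Yang}, then
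\begin{equation}
\av{B[u]^\dagger B[u]}\le\lambda\,\tr(u^\dagger u)/N,
\qquad \lambda\le N. \label{eq:yang}
\end{equation}
The last bound follows from the singular value decomposition, which gives $\|B[u]\|\le\tr|u|/\sqrt N$.

During the pump the Hamiltonian is $H_0+UW$, with
\begin{equation}
H_0=-2\sum_{a,\sigma}J_a\,c_\sigma^\dagger C_a c_\sigma,
\qquad W=\sum_\rr n_{\rr\uparrow}n_{\rr\downarrow}.
\end{equation}
We set $\hbar=1$, take $U>0$ and write $T=2\pi/U$. At $t=0$ the lattice is raised so that tunneling stops. The intensities are then lowered in $p$ windows of length $\tau<T$, centered at $t=T,2T,\dots,pT$. Within the windows the tunneling amplitudes are $J_x,J_y\ge0$, and we define the pulse areas
\begin{equation}
\theta_a=4J_a\,p\tau .
\end{equation}
At $t=(p+1)T$ every doublon is converted into a molecule, and the number $\nu$ of molecules in the uniform (zero-momentum) mode is counted. The conversion is an isometry under which the annihilation operator of this mode acts as $D$. Hence $\av\nu=\av{D_p^\dagger D_p}$, where $D_p$ is the Heisenberg operator $D$ after the pump.

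Suppose first that the interaction is omitted. Then $c_\sigma\to vc_\sigma$ with $v=e^{i\bt\cdot\CC/2}$, so $D\to B[v^Tv]$. Since $v$ is symmetric,
\begin{equation}
D\to B[u_\bt],\qquad u_\bt=e^{i\bt\cdot\CC}. \label{eq:free}
\end{equation}
The pump therefore selects which pair wavefunction ends up on a single site.

Driving at the frequency $U$ is a known way to cancel the interaction~\cite{Messer}. We now show that our sequence does so in operator norm:
\begin{gather}
\|D_p-B[u_\bt]\|\le\delta\sqrt N, \label{eq:comb}\\
\delta=\theta(2+5\theta)\,U\left(U/3+64J\right)\tau^2, \nonumber
\end{gather}
where $\theta=\max_a\theta_a$ and $J=\max_aJ_a$. At fixed $U$, $J$ and $\theta$ we have $\delta=O(p^{-2})$, independently of $N$.

The proof is a commutator estimate of the kind used for product formulas~\cite{Childs}. On an infinite chain, $e^{i\theta C_a}$ has entries $i^j\mathcal J_j(\theta)$ at distance $j$, where $\mathcal J_j$ is a Bessel function. Using $\sum_j\mathcal J_j^2=1$, $\sum_jj^2\mathcal J_j^2=\theta^2/2$ and the Cauchy--Schwarz inequality,
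\begin{equation*}
\Big(\sum_j|\mathcal J_j(\theta)|\Big)^2
\le\sum_j\frac{\theta^2}{j^2+\theta^2/2}\le2+5\theta .
\end{equation*}
Either boundary condition folds this kernel by the method of images, which cannot increase its absolute row sums. So for areas up to $\theta$, the operator $B[u_\bt]$ is a sum of terms on at most two sites, whose norms add up to at most $\Lambda=(2+5\theta)\sqrt N$. A site belongs to at most four bonds. Commuting with a sum of even bond operators, each of norm at most $b$, therefore multiplies this total by at most $16b$ and produces terms on at most three sites. A second such commutator, with bond norms at most $b'$, multiplies it by at most $24b'$.

Because $W$ has integer spectrum, $e^{-iUWT}=1$. The full evolution is thus $\Omega^p$, where
\begin{equation*}
\Omega=e^{iUW\tau/2}\,e^{-i(H_0+UW)\tau}\,e^{iUW\tau/2}.
\end{equation*}
This is the propagator $\Omega(s)$ of $H_I(s)=e^{iUWs}H_0e^{-iUWs}$, started at $s=-\tau/2$ and evaluated at $s=\tau/2$. In $H_I$ a hop of spin $\sigma$ acquires the phase $e^{iUs(n_{\rr\bar\sigma}-n_{\rr'\bar\sigma})}$. Hence
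\begin{equation*}
H_I(s)=H_0+sV_1+V_2(s),
\end{equation*}
with bond norms at most $2J$ for $H_I$ and $H_0$, $2JU$ for $V_1$, and $JU^2s^2$ for $V_2$.

Let $X$ be $D$ evolved freely through fewer than $p$ windows, and put $X(s)=e^{iH_0(\tau/2-s)}Xe^{-iH_0(\tau/2-s)}$. Differentiating $\Omega(s)^\dagger X(s)\Omega(s)$ gives
\begin{multline*}
\Omega^\dagger X\Omega-e^{iH_0\tau}Xe^{-iH_0\tau}\\
=i\int_{-\tau/2}^{\tau/2}\!ds\,
\big\{sG(s)+\Omega(s)^\dagger[V_2(s),X(s)]\Omega(s)\big\},
\end{multline*}
where $G(s)=\Omega(s)^\dagger[V_1,X(s)]\Omega(s)$. The second term has norm at most $16JU^2s^2\Lambda$. In the first we may subtract $G(0)$, because $\int s\,ds=0$, and use
\begin{align*}
\|G'(s)\|&\le\|[H_I,[V_1,X(s)]]\|+\|[V_1,[H_0,X(s)]]\|\\
&\le3072\,J^2U\Lambda .
\end{align*}
One window therefore contributes at most $(16JU^2+3072J^2U)\Lambda\tau^3/12$. Telescoping over the $p$ windows gives Eq.~(\ref{eq:comb}).

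{\it Molecular peak $M(\bt)$\/} --- By Eqs.~(\ref{eq:yang}) and (\ref{eq:comb}), the measured $\av\nu/N$ differs by at most $2\delta$ from $M(\bt)/N$, where
\begin{equation}
M(\bt)=\av{B[u_\bt]^\dagger B[u_\bt]}\le\lambda . \label{eq:M}
\end{equation}
A macroscopic $M$ at any pulse area thus proves off-diagonal long-range order.

The dependence on $\bt$ is easily understood in a BCS state on the periodic lattice, with occupations $n_\kk=\av{n_{\kk\uparrow}}=\av{n_{-\kk\downarrow}}$ and pair amplitudes $F_\kk=\av{c_{-\kk\downarrow}c_{\kk\uparrow}}$. Wick's theorem gives
\begin{gather}
M(\bt)=|\alpha(\bt)|^2+\frac1N\sum_\kk n_\kk^2, \label{eq:bcs}\\
\alpha(\bt)=\frac{1}{\sqrt N}\sum_\kk F_\kk\,
e^{i\theta_x\cos k_x+i\theta_y\cos k_y}. \nonumber
\end{gather}
The peak is a diffraction pattern of the signed pair wavefunction, on a background of at most one molecule. For $F_\kk=m(\cos k_x\mp\cos k_y)/2$ on a large lattice,
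\begin{equation*}
\alpha=\frac{im\sqrt N}{2}
\big[\mathcal J_1(\theta_x)\mathcal J_0(\theta_y)
\mp\mathcal J_0(\theta_x)\mathcal J_1(\theta_y)\big].
\end{equation*}
The two axes act as the two arms of a corner junction. The pulse $\bt=(1.84,0)$ transfers $34\%$ of the $\sum_\kk|F_\kk|^2$ condensed pairs into the peak. Adding an equal pulse along $y$ cancels $\alpha$ for d-wave pairing, but not for extended s-wave pairing.

{\it Pair structure factor $S_d$\/} --- We now extract the order parameter without assuming a BCS state. Let $\nn$ be $(1,0)$, $(0,1)$ or $(1,1)$, and put $|\nn|=n_x+n_y$ and $h=\nn\cdot\CC$. Expanding Eq.~(\ref{eq:M}), the coefficient of $\vartheta^2$ in $M(\vartheta\nn)$ is
\begin{equation}
\kappa_\nn=\av{B[h]^\dagger B[h]}-\mathrm{Re}\av{D^\dagger B[h^2]}.
\label{eq:kappa}
\end{equation}
We call the three coefficients $\kappa_x$, $\kappa_y$ and $\kappa_s$.

They can be measured without weak pulses, by a sampling formula of the Riesz--Boas type~\cite{Boas}. Decomposing $h$ into spectral projectors shows that $M(\vartheta\nn)$ is a finite combination of exponentials $e^{i\xi\vartheta}$ with $|\xi|\le2|\nn|$. To each frequency we apply the Fourier series
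\begin{equation*}
x^2=\frac8\pi\sum_{l\ge0}(-1)^l\,
\frac{1-\cos[(2l+1)x]}{(2l+1)^3},\qquad |x|\le\frac\pi2,
\end{equation*}
with $x=\pi\xi/(4|\nn|)$. This gives
\begin{equation}
\kappa_\nn=\frac{64|\nn|^2}{\pi^3}\sum_{l\ge0}
(-1)^l\,\frac{\bar M(\bt_l)-M(0)}{(2l+1)^3}, \label{eq:sample}
\end{equation}
where $\bt_l=(2l+1)\pi\nn/(4|\nn|)$ and $\bar M(\bt)=[M(\bt)+M(-\bt)]/2$. The term $l=0$ carries $95\%$ of the absolute weight, and the terms beyond $l$ carry $O(l^{-2})$.

If $\rho$ is real in the occupation basis, as is every Gibbs state of a real Hamiltonian, complex conjugation gives $\bar M=M$. Otherwise the sign of $\theta_a$ is reversed by a tilt that imprints $(-1)^{r_a}$ before the pump.

Since $2C_x^2+2C_y^2-(C_x+C_y)^2=\gamma^2$, Eq.~(\ref{eq:kappa}) and the parallelogram law give $2\kappa_x+2\kappa_y-\kappa_s=S_d-\mathrm{Re}\av{D^\dagger B[\gamma^2]}$. Using Eq.~(\ref{eq:yang}) and $\tr\gamma^4\le4\,\tr\gamma^2\le4N$,
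\begin{equation}
|2\kappa_x+2\kappa_y-\kappa_s-S_d|\le2\sqrt{\lambda M(0)}.
\label{eq:bare}
\end{equation}
The remainder is controlled by the peak without a pump, which is itself measured. Unless the state already has an on-site condensate, the remainder is $o(N)$.

It can be removed altogether by ejecting the doublons before the pump, for example with photoassociation light~\cite{Removal}. The resulting state is annihilated by $D$, so $M(0)$ and the last term of Eq.~(\ref{eq:kappa}) vanish. On this state $B[C_a]$ acts as $\tilde B[C_a]$, in which each $c_{\rr\sigma}$ is replaced by the Gutzwiller-projected $\tilde c_{\rr\sigma}=c_{\rr\sigma}(1-n_{\rr\bar\sigma})$.

Ejection does not alter the correlators of these operators. Its Kraus operators at site $\rr$ are $d_\rr=c_{\rr\downarrow}c_{\rr\uparrow}$ and $\Pi_\rr=1-d_\rr^\dagger d_\rr$. They are real, and they commute with operators on other sites. Moreover $\Pi_\rr\tilde c_{\rr\sigma}=\tilde c_{\rr\sigma}\Pi_\rr=\tilde c_{\rr\sigma}$ and $\tilde c_{\rr\sigma}d_\rr=0$. Every monomial $O$ in $\tilde B[C_a]^\dagger\tilde B[C_b]$ therefore obeys $\Pi_\rr O\Pi_\rr+d_\rr^\dagger Od_\rr=O$, whether or not it contains site $\rr$. We conclude that, with ejection,
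\begin{align}
\av{\tilde B[\gamma]^\dagger\tilde B[\gamma]}
&=2\kappa_x+2\kappa_y-\kappa_s, \label{eq:exact}\\
2\,\mathrm{Re}\av{\tilde B[C_x]^\dagger\tilde B[C_y]}
&=\kappa_s-\kappa_x-\kappa_y . \label{eq:sign}
\end{align}
{\it These identities are exact for every state}, and the averages refer to the original $\rho$. The first measures the d-wave order. The second is the phase-sensitive test: its part of order $N$ is negative for d-wave and positive for s-wave bond pairing.

The coefficients of the measured peaks in Eq.~(\ref{eq:exact}) have absolute sum $448\zeta(3)/\pi^3<18$. Choosing settings with probabilities proportional to their absolute values, and using $0\le\nu\le N$, gives an estimator of $\av{\tilde B[\gamma]^\dagger\tilde B[\gamma]}/N$ bounded by $18$. Its bias is at most $36\delta$ if each setting is run with accuracy $\delta$. So $O(\varepsilon^{-2})$ runs give accuracy $\varepsilon$, for every state and every $N$.

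Momentum resolution is available if two equal halves of the sample, 1 and 2, can be separated by a wall and pumped with different areas $\bt$ and $\bt'$. A potential offset adds a phase $\phi$, and the peak contains the fringe $\mathrm{Re}\,e^{i\phi}\av{B_1[u_\bt]^\dagger B_2[u_{\bt'}]}$. Any smooth function $g$ on $[-1,1]^2$ has a smooth extension of period four, so $g(\CC)$ is an absolutely convergent combination of the $u_\bt$ with $\bt\in(\pi/2)\mathbb Z^2$. The fringes thus determine $\av{B_1[g(\CC)]^\dagger B_2[\gamma]}$ linearly. A narrow $g$ gives the complex pair amplitude near $(\pm k_x,\pm k_y)$, averaged over these four points, and so locates its nodes.

{\it Counting statistics\/} --- A single run can be much more informative than the worst-case count above suggests. Let $P_\nu$ be the distribution of $\nu$. The Cauchy--Schwarz inequality for the molecular mode gives
\begin{equation*}
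|\av{D_p}|\le\sum_\nu\sqrt{(\nu+1)P_\nu P_{\nu+1}}
\le\tfrac12\av{\sqrt\nu+\sqrt{\nu+1}} .
\end{equation*}
For any complex $\alpha$, the quantity $\chi=\av{(D_p-\alpha)^\dagger(D_p-\alpha)}$ therefore satisfies
\begin{equation*}
2\chi+1\ge\av{(\sqrt\nu-|\alpha|)^2}+\av{(\sqrt{\nu+1}-|\alpha|)^2}.
\end{equation*}
In particular, for every state,
\begin{equation}
\av{(\sqrt\nu-|\alpha|)^2}\le1+2\chi . \label{eq:shot}
\end{equation}
The left side is unchanged by a global phase rotation of $\rho$. So whenever the pair field has bounded fluctuations about a value of arbitrary phase, one run gives the amplitude $|\alpha|/\sqrt N$ to $O(N^{-1/2})$.

To compare with other measurements, we use a family of test states. Fix $0<\eta\le1/2$, occupations $\eta\le n_\kk\le1-\eta$ and a form factor $|f_\kk|\le1$. Let $\rho_m$ be the Gaussian (BCS) state with
\begin{equation}
F_\kk=m\,e^{i\varphi}f_\kk,\qquad 0\le m\le\eta/2,
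\end{equation}
where $\varphi$ is uniformly random in each run. The task is to distinguish two equally likely values $m<m'$ with error probability at most $1/4$. Put $w=\sqrt N\,(m'-m)$ and $A=N^{-1}\sum_\kk f_\kk u_\bt(\kk)$. For $f_\kk=\gamma_\kk/2$ and $\bt=(1.84,0)$, a large lattice has $|A|\approx0.29$.

By {\it atom counting} we mean any sequence of number-conserving quadratic evolutions and measurements of mode occupations. It may use empty auxiliary modes, such as free space or other hyperfine states. It may also adapt to earlier outcomes and act jointly on all $R$ copies of the state. We prove three statements.

(a) {\it One run of our protocol succeeds if $w\ge12/|A|$ and $\delta\le N^{-1/2}$.} The second condition requires $O(N^{1/4})$ windows, or one window if the interaction is switched off.

(b) {\it No measurement on one copy succeeds if $w\le\eta/5$.}

(c) {\it Atom counting on $R$ copies succeeds only if}
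\begin{equation}
R\ge\frac{\eta^4}{2w^2(m+m')^2}. \label{eq:lower}
\end{equation}

For (a), fix $\varphi$ and take $\alpha=\av{B[u_\bt]}$, so that $|\alpha|=\sqrt N\,m|A|$. Equations~(\ref{eq:comb}) and (\ref{eq:bcs}) give $\sqrt\chi\le1+\delta\sqrt N\le2$. We compare $\sqrt\nu$ with the midpoint of the two values of $|\alpha|$. By Eq.~(\ref{eq:shot}) and Markov's inequality, the error probability is at most $36/(w|A|)^2\le1/4$.

For (b) and (c), success requires a total variation distance of at least $1/2$ between the two outcome distributions. By Pinsker's inequality their relative entropy $K$ must then be at least $1/2$. Since $K$ is jointly convex, it suffices to bound it for fixed phases.

The state $\rho_m$ is a product of $4\times4$ blocks $\rho_\kk$ on the modes $(\kk\uparrow,-\kk\downarrow)$. Each block depends on $m$ through two off-diagonal entries $F_\kk,F_\kk^*$ and through terms $\pm|F_\kk|^2$ in its four diagonal entries. Hence $\tr(\rho_\kk-\rho_\kk')^2\le3(m'-m)^2$. The quasiparticle occupations lie in $[\eta/2,1-\eta/2]$, so $\rho_\kk'\ge\eta^2/4$. Quantum relative entropy is additive, cannot increase under measurement, and for each block is at most $\tr[(\rho_\kk-\rho_\kk')^2\rho_\kk'^{-1}]$~\cite{Ruskai}. Thus $K\le12w^2/\eta^2$, which proves (b).

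For (c) we may assume that the scheme ends by measuring every occupation, since extra data cannot hurt. The allowed evolutions and projectors map Slater determinants to multiples of Slater determinants. Propagate the final Fock state backwards and project the auxiliary modes on the vacuum. This shows that each record $o$ of outcomes has probability
\begin{equation*}
P(o)=q_o\,\langle\Phi_o|\rho^{(R)}_m|\Phi_o\rangle ,
\end{equation*}
where $\rho_m^{(R)}$ is the state of all copies, $\Phi_o$ is a Slater determinant on their $2NR$ modes, and $q_o$ and $\Phi_o$ do not depend on $m$.

A Gaussian state is specified by $\Gamma_{ij}=\av{[\Psi_i,\Psi_j^\dagger]}$, with $\Psi=(c,c^\dagger)$. Two such states obey $(\tr\rho\rho')^2=\det[(1+\Gamma\Gamma')/2]$~\cite{Fagotti}. For $\rho_m^{(R)}$ we have $\Gamma=\Gamma_0+m\Gamma_1$. Here $\Gamma_0$ is block diagonal in particle-hole space with $\|\Gamma_0\|\le1-2\eta$, and $\Gamma_1$ is block off-diagonal with $\|\Gamma_1\|\le2$. The matrix $\Gamma_\Phi$ of a Slater determinant is block diagonal and squares to one. Hence $Y=(\Gamma_\Phi+\Gamma_0)^{-1}\Gamma_1$ is block off-diagonal, with $\|Y\|\le1/\eta$. Writing $z=m^2$,
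\begin{equation*}
\frac{P_z(o)}{P_0(o)}=\sqrt{\det(1+mY)}
=\prod_{j=1}^{2NR}|1-zy_j|^{1/2}.
\end{equation*}
The $y_j$ are the eigenvalues of the product of the two blocks of $Y$, so $|y_j|\le\eta^{-2}$ and $|zy_j|\le1/4$. For every record, therefore,
\begin{equation}
|\partial_z^2\ln P_z(o)|
\le\frac12\sum_j\frac{|y_j|^2}{|1-zy_j|^2}\le\frac{2NR}{\eta^4}.
\end{equation}
Now expand $K=\sum_oP_z\ln(P_z/P_{z'})$ in $z'-z$. The linear term vanishes by normalization, and Taylor's theorem gives
\begin{equation*}
K\le NR\,(z'-z)^2/\eta^4=Rw^2(m+m')^2/\eta^4 .
\end{equation*}
This proves (c). The argument is the same for continuous outcomes.

Statements (a) and (b) show that the single-run resolution is optimal up to a constant. For the comparison, fix $w=12/|A|$, so that one run of our protocol suffices. Against a normal state, $m=0$, atom counting needs
\begin{equation}
R\ge\eta^4N/(2w^4)
\end{equation}
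runs. At a fixed small order parameter $m$ it needs at least of order $1/m^2$. These bounds cover the interaction-free readouts of Refs.~\cite{Altman,Carusotto,Gritsev,Kitagawa,Random,Weitenberg}, whatever data processing is used. The overlap formula and the evenness of the likelihood in $m$ were also used by Rubin~\cite{Rubin}. For general number-conserving single-copy measurements near infinite temperature, he obtained a bound of order $(Nm^2)^{-2}$ when $Nm^2\lesssim1$. The extra factor $N$ here is the cost of counting atoms instead of molecules.

{\it d-Density Wave\/} --- The same pump detects the staggered currents of the d-density wave~\cite{Chakravarty}. That an anisotropic quench turns currents into density patterns was pointed out by Killi and Paramekanti~\cite{Killi}. Our formulas make this quantitative for interacting states, including those in which the sign of the order varies between runs. On a bipartite lattice define
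\begin{equation}
Q[u]=\frac1{\sqrt N}\sum_{\rr,\rr',\sigma}(-1)^{r_x+r_y}
u_{\rr\rr'}\,c^\dagger_{\rr\sigma}c_{\rr'\sigma}.
\end{equation}
Then $Q[1]$ is the checkerboard density, read from an in situ image, and $Q[i\gamma]$ is the staggered current. The sublattice sign anticommutes with both $C_a$, so free evolution gives $Q[1]\to Q[u_\bt]$, as in Eq.~(\ref{eq:free}). Equation~(\ref{eq:comb}) holds with $2\delta$ in place of $\delta$, because there are two spin components.

Equations~(\ref{eq:kappa}) and (\ref{eq:sample}) used only linearity in $u$. They therefore apply to $M_Q(\bt)=\av{Q[u_\bt]^2}$, measured without ejection. Since $\|Q[\gamma^2]\|\le2\,\tr\gamma^2/\sqrt N\le2\sqrt N$, the corresponding coefficients obey
\begin{equation}
\big|2\kappa_x+2\kappa_y-\kappa_s-\av{Q[i\gamma]^2}\big|
\le2\sqrt{NM_Q(0)} .
\end{equation}
This determines the squared d-density wave order parameter $\av{Q[i\gamma]^2}/N$ at large $N$ in every state without checkerboard charge order. That condition is checked by the images taken without a pump.

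{\it Concluding remarks\/} --- We have shown two things. First, lattice modulation followed by molecular time of flight measures long-range d-wave order and its sign change in an arbitrary state, with a controlled error when the interaction stays on. Second, on BCS test states it attains the single-run quantum limit up to a constant, which interaction-free atom counting cannot do for weak order.

Our assumptions concern the apparatus: a single band, a flat potential, no tunneling between the windows, complete conversion, and a collisionless expansion that resolves the uniform molecular mode. The constants in the bounds are worst-case values and have not been optimized. The pump addresses singlet pairs that are even under reflection of each lattice axis. It does not measure the quasiparticle dispersion, for which the spectroscopy of Ref.~\cite{Pekker} remains complementary.

\end{document}
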